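# Singular Vector-Valued Polynomials and Differential Forms on Flag Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the isotypes and multiplicities of singular polynomials with values in an irreducible module $V_\sigma$ of the symmetric group or of its Hecke algebra. This is done for every shape $\sigma$ and every parameter $-m/e$ whose denominator $e\ge3$ lies in the unitary range of $\sigma$. The isotypes are labeled by ample line bundles $\mathcal L$ on flag varieties $X$. The multiplicity is the dimension of the invariant part of $\bigoplus_{i+j=\dim X}H^j(X,\Omega^i\otimes\mathcal L)$. The same numbers count all singular vectors in the universal affine vertex algebra of any simple Lie algebra, at any admissible level. We evaluate them for several infinite families and for all shapes with at most five columns.

## 1 Introduction

A partition $\sigma$ of $N$ labels an irreducible module $V_\sigma$ of the symmetric group, and one of its Hecke algebra. Polynomials in $N$ variables with values in $V_\sigma$ carry commuting Dunkl operators. These depend on a parameter $\kappa$ in the Jack case and on $(q,t)$ in the Macdonald case. Their joint kernel $\mathsf{Sing}_\sigma$ is the space of *singular polynomials*. Decomposing it into isotypes amounts to finding all maps from standard modules of the Cherednik algebra to a given standard module.

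The scalar case $\sigma=(N)$ goes back to Dunkl, de Jeu and Opdam [DJO], and Dunkl settled it for Jack polynomials [D05]. Colmenarejo and Dunkl constructed singular Macdonald polynomials from quasistaircases [CD], and Dunkl proved that their list is complete [D22]. For other shapes, particular families appear in [D19, D20]. At unitary parameters, the resolutions of [BNS] give the polynomials that generate the maximal submodule.

We determine all of $\mathsf{Sing}_\sigma$, for every $\sigma$, in the following range. Let $n=\sigma_1$, and let $a_1>\dots>a_n$ be the hook lengths in the first row of $\sigma$. Let $m\geq1$ and $e\ge3$ be coprime, with
$$e>a_1-a_n.\tag{1.1}$$
By Etingof, Stoica and Griffeth [ES], this says that the simple quotient of the standard module is unitary at $\kappa=-1/e$.

For $\mu=(\mu_1\ge\dots\ge\mu_n)\in\mathbb Z^n$ with sum zero, let $X_\mu$ be the flag variety of $G=PGL_n$ whose type is given by the multiplicities in $\mu$. Let $\mathcal L_\mu$ be the ample line bundle of weight $\mu$, and put
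$$s(\mu)=\sum_{i+j=\dim X_\mu}\dim H^j\big(X_\mu,\Omega^i\otimes\mathcal L_\mu\big)^G.\tag{1.2}$$
These are the last groups that the Akizuki–Nakano theorem allows to be nonzero. If the numbers $e\mu_i+a_{n+1-i}$ are all nonnegative, define $\tau(\mu)\vdash N$ through its column lengths $\tau_1',\dots,\tau_n'$ by
$$\{\tau'_i+n-i\}=\{e\mu_i+a_{n+1-i}\}.$$

**Theorem 1.1.** *Assume (1.1). Take $\kappa=-m/e$, or $(q,t)=(u^{-e},u^m)$ with $u\ne0$ not a root of unity. Then*
$$\mathsf{Sing}_\sigma\cong\bigoplus_\mu V_{\tau(\mu)}^{\oplus s(\mu)},$$
*where $\mu$ runs over the weights for which $\tau(\mu)$ is defined.*

For a first example take $\sigma=(3^4)$ and $e=3$. The nonzero weights with $s(\mu)\neq0$ are $(1,0,-1)$, $(2,-1,-1)$, $(1,1,-2)$ and $(2,0,-2)$. So the nonconstant isotypes are $(3^3,2,1)$, $(3^2,1^6)$, $(2^6)$ and $(2^4,1^4)$, and each occurs once.

The argument works for every root system, and there it answers the parallel question for affine Lie algebras. Let $\mathfrak g$ be simple, with lacing number $r^\vee$, Weyl vector $\rho_{\mathfrak g}$, and long roots of squared length $2$. Let $V^k(\nu)$ be the module of level $k$ induced from the finite-dimensional simple $\mathfrak g$-module of highest weight $\nu$. Write $k+h^\vee=e/m>0$ in lowest terms. Let $R$ be the root system of $\mathfrak g$ if $r^\vee$ divides $m$, and the coroot system otherwise. The remaining notation is that of Section 2.1.

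**Theorem 1.2.** *Let $k$ be admissible, and let $\nu+\rho_{\mathfrak g}\in eA$, for instance $\nu=0$. For each dominant $\mu\in\mathbb ZR$, the singular vectors in $V^k(\nu)$ of $\mathfrak g$-weight*
$$e\mu+w_\mu w_0(\nu+\rho_{\mathfrak g})-\rho_{\mathfrak g}\tag{1.3}$$
*span a space of dimension $s(\mu)$. There are no other singular vectors.*

One of these vectors generates the maximal submodule [KW]. Recent work finds the singular vectors of least degree for simply laced $\mathfrak g$ [JS], and generators of the maximal ideal at all noncritical levels [M1, M2]. The deeper submodules govern annihilating ideals [FM], and Adamović constructed some of them from determinants [Ad]. The related tensor ideals of quantum groups are studied in [CEO], where the prime ideals and the case of rank two are treated.

The number $s(\mu)$ does not depend on $\sigma$, $e$ or $m$. In type $A$ we evaluate it as follows. Write $S_r=\{r-1,r-3,\dots,1-r\}$.

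**Theorem 1.3.** *Let $\mu\in\mathbb Z^n$ be nonincreasing with sum zero.*

1. *We have $s(\mu)=0$ unless $\mu_1+\dots+\mu_i\le i(n-i)$ for all $i$. If these inequalities hold, with equality at $i$, then $s(\mu)=s(\mu')s(\mu'')$, where $\mu'=(\mu_j-n+i)_{j\le i}$ and $\mu''=(\mu_j+i)_{j>i}$.*
2. *If $\mu_n\ge-1$, then $s(\mu)=1$ when the nonnegative entries differ by at most one, and $s(\mu)=0$ otherwise.*
3. *If $\mu$ takes exactly two values $a$ and $-b$, then $s(\mu)=1$ when $a+b$ divides $n$, and $s(\mu)=0$ otherwise.*
4. *$s(a,0,\dots,0,-a)=1$ for $0\le a\le n-1$.*
5. *If the multiset $\mu$ is a union of strings $S_r$, then $s(\mu)\ge1$.*
6. *For $n\le5$ we have $s(\mu)\le1$. For $n=2,3,4,5$ there are $2,5,13,37$ weights with $s(\mu)=1$. They are described in Section 6.4.*

**Corollary 1.4.** *In Theorem 1.1, suppose that $a_1<2e$. Then $\mathsf{Sing}_\sigma$ is multiplicity free. It has one nonconstant isotype $\tau(\mu)$ for each $c<n$ with $a_c\ge e$. Here $\mu$ has $c$ entries equal to $-1$, and its other entries are as equal as possible.*

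Indeed, $e\mu_n+a_1\ge0$ forces $\mu_n\geq-1$, so Theorem 1.3(2) applies.

Section 2 fixes notation and states the results that we quote. Section 3 describes $s(\mu)$ by closed differential forms. Section 4 computes the invariants of quantum Weyl modules and proves Theorems 1.1 and 1.2. Section 5 gives recursive bounds for $s(\mu)$, which Section 6 uses to prove Theorem 1.3. Section 7 returns to quasistaircases and says what remains open.

## 2 Background

### 2.1 Roots and alcoves

Let $R$ be a root system with Weyl group $W$, longest element $w_0$ and Weyl vector $\rho$. Let $G$ be the adjoint group of $R$. Let $B$ be the Borel subgroup of the negative roots, with nilradical $\mathfrak n$.

For dominant $\mu\in\mathbb ZR$, let $W_\mu$ be its stabilizer and $w_\mu$ the longest element of $W_\mu$. Let $P\supset B$ be the corresponding parabolic subgroup, with Levi factor $L$ and nilradical $\mathfrak n_P$. Put $X_\mu=G/P$ and $d(\mu)=\dim X_\mu$, and define $s(\mu)$ by (1.2). The diagram automorphism $-w_0$ gives
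$$s(\mu^*)=s(\mu),\qquad\text{where }\mu^*=-w_0\mu.$$

The group $W\ltimes\mathbb ZR$ has fundamental alcove $A=\{x:0<\langle x,\alpha^\vee\rangle<1\text{ for all }\alpha>0\}$. Every dominant alcove is uniquely of the form $\mu+wA$, with $\mu\in\mathbb ZR$ dominant and $w$ shortest in $W_\mu w$. The longest such $w$ is $w_\mu w_0$. For any other such $w$, there is a simple reflection $s$ for which $ws$ is longer than $w$ and still shortest in its coset.

### 2.2 Vector-valued polynomials and singular polynomials

On $\mathbb C[x_1,\dots,x_N]\otimes V_\sigma$ the Dunkl operators are
$$\mathcal D_i=\partial_i\otimes1+\kappa\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}\otimes s_{ij}.$$
The operators $y_i=x_i\mathcal D_i+\kappa\sum_{j>i}s_{ij}$, together with the symmetric group, generate a graded affine Hecke algebra $\mathcal A$. A polynomial is singular exactly when the $y_i$ act on it as $\kappa$ times the Jucys–Murphy elements.

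The Macdonald version is due to Dunkl and Luque [DL]. There $\mathcal A$ is the affine Hecke algebra generated by the $T_i$ and the Cherednik operators $\xi_i^{\pm1}$. Singularity means that the $\xi_i$ act as Jucys–Murphy elements, as in [CD, Section 2.3]. In both cases the multiplicity of $\tau$ in $\mathsf{Sing}_\sigma$ is $\dim\operatorname{Hom}_{\mathcal A}(V_\tau,\mathbb C[x]\otimes V_\sigma)$.

**Lemma 2.1.** *The two specializations in Theorem 1.1 give the same multiplicities.*

*Proof.* Write $u=\exp(-h/e)$, so that $q=\exp h$ and $t=\exp h\kappa$. We use Lusztig's comparison of the two algebras [L89, Section 9]:
$$\xi_i=\exp(hy_i),\qquad T_i+1=(s_i+1)\,g(y_i-y_{i+1}),\qquad g(z)=\frac{z\,(t\exp hz-1)}{(z+\kappa)(\exp hz-1)}.$$
Since $u$ is not a root of unity, $g$ has no zero or pole on $\frac1e\mathbb Z$. Hence these formulas identify finite-dimensional modules with spectrum in $\frac1e\mathbb Z$ and those with spectrum in $u^{\mathbb Z}$. They match the two modules $V_\tau$, which are determined by their spectra.

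Each polynomial module is induced from $V_\sigma$ by adjoining a raising operator $\Phi$. The relations say that $\Phi$ shifts the indices of the generators cyclically, adding $1$ to the $y_i$ that wraps around, or multiplying that $\xi_i$ by $q$. They also say that $\Phi^2$ intertwines the first and last simple generators. The displayed formulas preserve these relations. So the induced modules correspond as well. ∎

### 2.3 Quantum groups and affine Lie algebras

Fix a large prime $\ell$. Let $U$ be Lusztig's quantum group of $R$ at a primitive $\ell$th root of unity. Write $\Delta(\lambda)$ for its Weyl modules, and $I(\lambda)$ for derived induction from the quantum Borel subalgebra. Put $w\cdot\lambda=w(\lambda+\rho)-\rho$. We quote five results.

**(Q1) Wall crossing** ([APW], [ABG, Section 4], compare [J, II.7.12]). The linkage principle holds, and $I(w_0\cdot\lambda)=\Delta(\lambda)[-|R^+|]$ for dominant $\lambda$. The wall-crossing functors $\Theta_s$ are exact and self-adjoint, and $\Theta_s\mathbb C=0$ for simple reflections $s\in W$. If $x\in W\ltimes\ell\mathbb ZR$ and $x\cdot0<xs\cdot0$, there is a distinguished triangle
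$$I(x\cdot0)\to\Theta_sI(x\cdot0)\to I(xs\cdot0).$$
If both weights are dominant, then $\Delta(xs\cdot0)\subset\Theta_s\Delta(x\cdot0)$.

**(Q2) Arkhipov–Bezrukavnikov–Ginzburg** [ABG, Sections 1.1 and 1.4]. For $\gamma\in\mathbb ZR$,
$$\operatorname{Ext}^p_U(\mathbb C,I(\ell\gamma))\cong\bigoplus_{j+2r=p}H^j(B,S^r\mathfrak n^*\otimes\mathbb C_\gamma).$$
Moreover, the principal block of $U$ is equivalent to the category of Iwahori-constructible perverse sheaves on the affine Grassmannian of the dual group. Weyl modules correspond to standard sheaves, both being labeled by dominant alcoves.

**(Q3) Kazhdan–Lusztig** ([KL], see [T, Theorem 7.1]). Finite-dimensional modules of the quantum group of $\mathfrak g$ are equivalent to finite-length $\mathfrak g$-integrable modules in the affine category $\mathcal O$ at a negative level $k$, with $\Delta(\lambda)\mapsto V^k(\lambda)$. This holds for $U$, with $k+h^\vee=-\ell/2r^\vee$. It also holds for $\mathfrak{sl}_n$ at a primitive $2e$th root of unity, with $k+n=-e$.

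**(Q4) Soergel and Fiebig.** For $k'=-k-2h^\vee$ we have [So, Section 2]
$$\operatorname{Hom}(V^k(\lambda),V^k(\nu))\cong\operatorname{Hom}(V^{k'}(\nu^*),V^{k'}(\lambda^*)).$$
Next, consider two regular noncritical blocks of $\mathcal O$, for symmetrizable Kac–Moody algebras, each containing an antidominant weight. An isomorphism of their integral Coxeter systems induces an equivalence of the blocks that matches the Verma modules [F].

**(Q5) Rouquier** [R, Theorem 6.11]. For $\kappa=-m/e<0$ with $e\geq3$, category $\mathcal O$ of the Cherednik algebra is equivalent to the module category of the $q$-Schur algebra $S(N,N)$ at a primitive $e$th root of unity. The module $\mathbb C[x]\otimes V_\sigma$ goes to the Weyl module $\Delta(\sigma)$.

## 3 The multiplicities and closed forms

Give $\mathcal L_\mu$ a Hermitian metric invariant under the compact form of $G$. Let $\nabla$ be its Chern connection, and use its curvature as the Kähler form $\omega$. Write $d=d(\mu)$.

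**Proposition 3.1.** *For $i+j>d$ we have $H^j(X_\mu,\Omega^i\otimes\mathcal L_\mu)=0$. For $i+j=d$, this group is the space of smooth $\mathcal L_\mu$-valued $(i,j)$-forms $\varphi$ with $\nabla\varphi=0$. Such forms satisfy $\omega\wedge\varphi=0$.*

*Proof.* The Akizuki–Nakano identity [De, Chapter VII] reads $\square''=\square'+(i+j-d)$. It gives the vanishing. It also shows that a harmonic form of degree $d$ is killed by both parts of $\nabla$.

Conversely, if $\nabla\varphi=0$, then $\nabla^2\varphi=0$, so $\omega\wedge\varphi=0$. A primitive form of middle degree and pure type is an eigenvector of the Hodge star. Therefore $\varphi$ is also coclosed, and hence harmonic. ∎

Thus $s(\mu)$ is the dimension of the solution space of a finite linear system. Equivalently, it is computed by the Chevalley–Eilenberg complexes
$$C^{i,j}=\big(\Lambda^j\mathfrak n_P^*\otimes\Lambda^i\mathfrak n_P\otimes\mathbb C_\mu\big)^L.\tag{3.1}$$

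**Proposition 3.2.** *If $s(\mu)\neq0$, then $2\rho-\mu$ is a nonnegative combination of simple roots. If $2\rho-\mu$ is a nonnegative combination of a subset $J$ of the simple roots, then*
$$s(\mu)=s_{R_J}(\mu-2\rho+2\rho_J).$$

*Proof.* A vector of weight zero in (3.1) expresses $\mu$ as a sum of distinct positive roots minus another such sum. This gives the first claim.

For the second, let $Q$ be the parabolic subgroup of $J$. For simple $\alpha\notin J$ we have $\langle\mu,\alpha^\vee\rangle\ge2$, so $P\subset Q$. The coefficients of these $\alpha$ in $\mu$ are as large as possible. Hence every vector of weight zero contains all of $\Lambda^{\rm top}\mathfrak n_Q$ and no factor from $\mathfrak n_Q^*$. So (3.1) is the corresponding complex for $\mathfrak n_P/\mathfrak n_Q$, with both $i$ and $d$ raised by $\dim\mathfrak n_Q$. ∎

By the Künneth formula and Proposition 3.1, $s$ is multiplicative on products of root systems. This proves Theorem 1.3(1).

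## 4 Invariants of Weyl modules

**Lemma 4.1.** *For dominant $\mu\in\mathbb ZR$ and $d=d(\mu)$,*
$$\sum_{j+2r=d}\dim H^j(B,S^r\mathfrak n^*\otimes\mathbb C_{-\mu})=s(\mu).$$

*Proof.* Give linear functions degree $2$. For a graded $P$-module $M$, put
$$\mathbb H^p(M)=\bigoplus_{j+a=p}H^j(P,M_a\otimes\mathbb C_{-\mu}).$$
The map $P\times_B\mathfrak n\to\mathfrak p$ is pulled back from the Springer resolution of $\mathfrak l$. The nilpotent cone of $\mathfrak l$ is a complete intersection with rational singularities. Therefore the derived induction of $\mathbb C[\mathfrak n]$ from $B$ to $P$ is
$$M=\mathbb C[\mathfrak p]/(f_1,f_2,\dots),$$
where the $f_i$ form a regular sequence of homogeneous $P$-invariants. We must show that $\dim\mathbb H^d(M)=s(\mu)$.

We start with $\mathbb C[\mathfrak p]$. Write $\mathfrak a=\operatorname{Lie}G$, and resolve $\mathbb C[\mathfrak p]$ by the Koszul complex $\mathbb C[\mathfrak a]\otimes\Lambda^i(\mathfrak a/\mathfrak p)^*$. The resulting spectral sequence has terms
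$$\big(S^r\mathfrak a^*\otimes H^j(X_\mu,\Omega^i\otimes\mathcal L_\mu^{-1})\big)^G$$
in total degree $(j-i)+2(i+r)=i+j+2r$. By Proposition 3.1 and Serre duality, they vanish unless $i+j\ge d$.

So nothing lies in degree below $d$, and all terms in degrees $d$ and $d+1$ have $r=0$. Every differential preserves $i+r$ and lowers $i$, so it raises $r$. Consequently the terms of degree $d$ survive. By Serre duality their total dimension is $s(\mu)$.

Now suppose that $\mathbb H^p(M')=0$ for $p<d$, and let $f$ be an invariant of degree $a\ge2$ that is a nonzerodivisor on $M'$. In the exact sequence
$$\mathbb H^{p-a}(M')\to\mathbb H^p(M')\to\mathbb H^p(M'/fM')\to\mathbb H^{p+1-a}(M'),$$
the outer terms vanish for $p\le d$. Dividing by the $f_i$ one at a time therefore changes nothing in degrees up to $d$. ∎

**Theorem 4.2.** *If $\lambda=\ell\mu+w_\mu w_0\cdot0$ with $\mu\in\mathbb ZR$ dominant, then $\dim\operatorname{Hom}_U(\mathbb C,\Delta(\lambda))=s(\mu)$. For every other dominant $\lambda$, this space is zero.*

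*Proof.* By linkage we may take $\lambda=\ell\mu+w\cdot0$, with $\mu$ dominant and $w$ shortest in $W_\mu w$.

If $w\ne w_\mu w_0$, choose $s$ as in Section 2.1. Then $\lambda'=\ell\mu+ws\cdot0$ is dominant and smaller than $\lambda$, so $\Delta(\lambda)\subset\Theta_s\Delta(\lambda')$. The latter module has no invariants, because $\Theta_s$ is self-adjoint and kills $\mathbb C$.

For the remaining case, apply $\operatorname{RHom}(\mathbb C,-)$ to the triangles in (Q1) with $s\in W$. The middle terms vanish. Induction on the length $l(y)$ of $y\in W$ gives the shift familiar from Borel cohomology [AR]:
$$\operatorname{Ext}^p(\mathbb C,I(\ell\gamma+y\cdot0))\cong\operatorname{Ext}^{p-l(y)}(\mathbb C,I(\ell\gamma)).$$
For $w=w_\mu w_0$ we have $w_0\cdot\lambda=-\ell\mu^*+y\cdot0$, where $y=w_0w_\mu w_0$ has length $|R^+|-d(\mu)$. Hence
$$\operatorname{Hom}(\mathbb C,\Delta(\lambda))=\operatorname{Ext}^{|R^+|}(\mathbb C,I(w_0\cdot\lambda))\cong\operatorname{Ext}^{d(\mu)}(\mathbb C,I(-\ell\mu^*)).$$
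By (Q2) and Lemma 4.1, this space has dimension $s(\mu^*)=s(\mu)$. ∎

### 4.1 Back to Theorems 1.1 and 1.2

*Proof of Theorem 1.2.* Let $k'+h^\vee=-e/m$, and consider the block of $V^{k'}(\nu)$. A real root $\alpha+j\delta$ is integral when $2je/(m(\alpha,\alpha))\in\mathbb Z$. Its reflection acts on finite weights by $s_\alpha$, followed by translation by $\pm(je/m)\alpha^\vee$. Thus the integral Weyl group is $W\ltimes e\mathbb ZR$.

Since $\nu+\rho_{\mathfrak g}\in eA$, the block is regular. Its weights correspond to the alcoves of Section 2.1, and the antidominant weight corresponds to $-A$. The same description holds for the block that (Q3) attaches to the trivial $U$-module. By (Q4) the two blocks are equivalent.

In either block, an induced module $V(\lambda)$ is the largest quotient of its Verma module whose composition factors all belong to dominant alcoves. So the equivalence matches these modules. Theorem 4.2 now gives
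$$\dim\operatorname{Hom}(V^{k'}(\nu),V^{k'}(\lambda))=\begin{cases}s(\mu)&\text{if }\lambda\text{ is the weight (1.3)},\\0&\text{if }\lambda\text{ is not of this form.}\end{cases}\tag{4.1}$$
The singular vectors of weight $\lambda$ in $V^k(\nu)$ form the space $\operatorname{Hom}(V^k(\lambda),V^k(\nu))$. Soergel's isomorphism and the equality $s(\mu^*)=s(\mu)$ finish the proof. ∎

*Proof of Theorem 1.1.* By Lemma 2.1 it is enough to treat the Jack case. By (Q5) and the Ringel self-duality of $S(N,N)$ [Do, Section 4.1], the multiplicity of $\tau$ is
$$\dim\operatorname{Hom}(\Delta(\tau),\Delta(\sigma))=\dim\operatorname{Hom}(\Delta(\sigma'),\Delta(\tau')),$$
where primes denote conjugate partitions. This vanishes unless $\tau'$ dominates $\sigma'$. In that case both have at most $n$ rows, and the space can be computed over quantum $GL_n$ [Do, Section 4.2]. By (Q3), it equals $\operatorname{Hom}(V^{k'}(\sigma'),V^{k'}(\tau'))$ for $\mathfrak{sl}_n$ with $k'+n=-e$.

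Now $\sigma'_i+n-i=a_i$, so (1.1) says that $\sigma'+\rho\in eA$. Thus (4.1) applies. Finally, $e\mu+w_\mu w_0(a_1,\dots,a_n)$ is the decreasing rearrangement of the numbers $e\mu_i+a_{n+1-i}$. ∎

## 5 Interlacing pairs and recursive bounds

From now on we work in type $A$. Let $\mathrm{Gr}$ be the affine Grassmannian of $GL_n$. It has orbits $\mathrm{Gr}^\mu$ of dimension $\sum_{i<j}(\mu_i-\mu_j)$, indexed by nonincreasing $\mu\in\mathbb Z^n$. Perverse sheaves constructible along these orbits form the semisimple category $\operatorname{Rep}GL_n$. Convolution is exact, and the constant term functors are exact and correspond to restriction to Levi subgroups [MV, BR].

Let $\mathcal J_\mu$ be the extension by zero of $\mathbb C[\dim\mathrm{Gr}^\mu]$ from $\mathrm{Gr}^\mu$, and let $\mathbf 1=\mathcal J_0$. For a complex $K$, let $h^p(K)$ be the multiplicity of $\mathbf 1$ in its $p$th perverse cohomology sheaf. Write $|\mu|$ for the sum of the entries of $\mu$, and $\mathsf m_v(\mu)$ for the multiplicity of the value $v$.

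**Lemma 5.1.** *The complex $\mathcal J_\mu$ lies in perverse degrees $\ge-d(\mu)$. If $|\mu|=0$, then*
$$s(\mu)=h^{-d(\mu)}(\mathcal J_\mu)=\dim\operatorname{Hom}(\mathbf 1,\mathcal J_\mu[-d(\mu)]).$$

*Proof.* The Iwahori orbits in $\mathrm{Gr}^\mu$ have codimensions $0,\dots,d(\mu)$, and their standard sheaves are perverse. Filter by codimension. The perverse cohomology of $\mathcal J_\mu$ is then computed by a complex whose term in degree $-c$ is the sum of the standard sheaves of the orbits of codimension $c$.

The only orbit of codimension $d(\mu)$ corresponds to the alcove $\mu+w_\mu w_0A$, up to the harmless convention $\mu\leftrightarrow\mu^*$. By (Q2) and Theorem 4.2, the maps from $\mathbf 1$ to its standard sheaf form a space of dimension $s(\mu)$, and there are no maps from $\mathbf 1$ to the next term. ∎

Let $K$ be a complex constructible along the orbits. Suppose that on each orbit $\mathrm{Gr}^\nu$ where $K$ is nonzero, its lowest cohomology sheaf has rank one and lies in degree $-\dim\mathrm{Gr}^\nu-c_\nu$. We call $d(\nu)+c_\nu$ the *depth* of $\nu$. Weights are ordered by dominance.

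**Lemma 5.2.** *Suppose that $K$ lives on the component $|\nu|=0$ and that all depths are at most $D$.*

1. *$h^{-D}(K)\le\sum s(\nu)$, summed over the $\nu$ of depth $D$.*
2. *Suppose that $\nu$ has depth $D$ and no $\nu'>\nu$ does. Then $s(\nu)\le h^{-D}(K)+\sum s(\nu')$, summed over the $\nu'>\nu$ of depth $D-1$.*

*Proof.* For a locally closed union $Y$ of orbits, let $K_Y$ be the restriction of $K$ to $Y$, extended by zero. Then $K_\nu$ is built from one copy of $\mathcal J_\nu[c_\nu]$ and from smaller shifts of $\mathcal J_\nu$. Since $K$ is built from the $K_\nu$, part (1) follows from Lemma 5.1.

For (2), let $Y=\{\nu'\geq\nu\}$, which is open. All the complexes involved lie in perverse degrees $\ge-D$, so $h^{-D}(K_Y)\le h^{-D}(K)$. The triangle $K_{Y\setminus\nu}\to K_Y\to K_\nu$ gives
$$s(\nu)\le h^{-D}(K_Y)+h^{-D+1}(K_{Y\setminus\nu}).$$
Apply (1) to the last term. ∎

We use this lemma for the sheaf versions of the branching and Pieri rules of Hall–Littlewood polynomials [Mac, Chapter III]. If $\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_{n-1}\ge\mu_n$, define the *defect*
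$$\operatorname{def}(\mu,\nu)=\sum_{v:\ \mathsf m_v(\nu)=\mathsf m_v(\mu)}\mathsf m_v(\mu).$$
Defect zero means that every value of $\mu$ changes its multiplicity. The same condition describes Lagrangian Gelfand–Tsetlin fibers [CKO].

**Proposition 5.3.** *Let $|\mu|=0$, and let $K$ be the constant term of $\mathcal J_\mu$ for $GL_{n-1}\times GL_1$. Then $K$ is nonzero exactly on the orbits of the $\nu$ that interlace $\mu$, and $\nu$ has depth $d(\mu)-\operatorname{def}(\mu,\nu)$. Consequently*
$$s(\mu)\le\sum_{|\nu|=0,\ \operatorname{def}(\mu,\nu)=0}s(\nu).\tag{5.1}$$

*Proof.* List $\nu$ as $b_1\le\dots\le b_{n-1}$ and $\mu$ as $c_1\le\dots\le c_n$. Put
$$f_k=\sum_{i\le k}c_i-\sum_{i<k}b_i,\qquad\mathbb O=\mathbb C[[z]].$$
Up to a shift, the stalk of $K$ at $\nu$ is $H_c^*(Z)$. Here $Z$ is the set of $(u_i)\in\prod_{i<n}\mathbb C((z))/z^{b_i}\mathbb O$ for which the lattice spanned by the $z^{b_i}\mathbf e_i$ and by $z^{f_n}\mathbf e_n+\sum u_i\mathbf e_i$ has type $\mu$. By the interlacing of elementary divisors, $Z$ is empty unless $c_k\le b_k\le c_{k+1}$ for all $k$.

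Assume that these inequalities hold. Put $o_i=\min(\operatorname{val}u_i,b_i)$ for $i<n$, and put $o_n=f_n$ and $b_n=\infty$. The least valuations of the $k\times k$ minors show that $Z$ is defined by
$$\min_i\big(o_i+\max(b_k-b_i,0)\big)=f_k\qquad(k<n).\tag{5.2}$$
The sequence $f_k$ is nondecreasing, and $f_k-b_k$ is nonincreasing and at most $0$. So the inequalities "$\ge$" in (5.2) amount to $o_i\ge f_i$ for all $i$.

Draw an arrow $k\to k+1$ if $c_{k+1}=b_k$, and an arrow $k\to k-1$ if $c_k=b_k$. Equality holds in (5.2) at $k$ exactly when a monotone path, possibly empty, leads from $k$ to an index $i$ with $o_i=f_i$. We have $o_i=f_i$ automatically for $i=n$, and also for $i=1$ when $c_1=b_1$.

Within a maximal run of equal $b_i$, arrows go both ways. Each run leads to one of the two automatic indices, or to a run with no outgoing arrow. The runs with no outgoing arrow are those whose value lies in
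$$E=\{v:\mathsf m_v(\nu)=\mathsf m_v(\mu)+1\}.$$
So (5.2) says that $u_i\in z^{f_i}\mathbb O$ for all $i$, and that in each such run the coefficients of $z^{f_i}$ are not all zero. Therefore
$$Z\cong(\text{affine space})\times\prod_{v\in E}\big(\mathbb C^{\mathsf m_v(\nu)}\setminus0\big).$$

The dimension of $Z$ is $\sum_k(b_k-f_k)=\langle\rho,\mu+(\nu,f_n)\rangle-\dim\mathrm{Gr}^\nu$. With the usual shift in the constant term, this places the top cohomology of the stalk in degree $-\dim\mathrm{Gr}^\nu$. Hence $c_\nu=\sum_{v\in E}(2\mathsf m_v(\nu)-1)$.

Exactly $|E|+1$ values lose one unit of multiplicity from $\mu$ to $\nu$. Using $2d(\mu)=n^2-\sum_v\mathsf m_v(\mu)^2$, we obtain
$$d(\mu)-d(\nu)-c_\nu=\operatorname{def}(\mu,\nu).$$
Finally, a $GL_n$-invariant is also a Levi invariant, so $s(\mu)\le h^{-d(\mu)}(K)$. Lemma 5.2(1) gives (5.1). ∎

**Proposition 5.4.** *Let $|\eta|=-1$, and suppose that $\mathsf m_v(\eta)+\mathsf m_{v+1}(\eta)\le2$ for all $v$. For a value $v$ of $\eta$, let $\eta^v$ be obtained by raising one entry from $v$ to $v+1$. If $v$ is the largest value of $\eta$ at which equality holds, then*
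$$s(\eta^v)\le\sum_{v'>v}s(\eta^{v'}).$$

*Proof.* Let $K$ be the convolution of $\mathcal J_\eta$ with the sheaf of the vector representation. It lies in perverse degrees $\geq-d(\eta)$.

Let $\nu=\eta^v$, with the entry raised in position $i$. The convolution fiber over $z^\nu$ consists of the lines spanned by vectors $\sum_{j\leq i}x_jz^{\nu_j-1}\mathbf e_j$ such that $x_j\neq0$ for some $j$ with $\nu_j=v+1$. It has dimension $i-1$, and it is a vector bundle over a projective space of dimension $\mathsf m_{v+1}(\eta)$. Since $\dim\mathrm{Gr}^\nu=\dim\mathrm{Gr}^\eta+n+1-2i$, we get $c_\nu=2\mathsf m_{v+1}(\eta)$.

So $\nu$ has depth $d(\eta)+\mathsf m_v(\eta)+\mathsf m_{v+1}(\eta)-1$. Apply Lemma 5.2(2) with $D=d(\eta)+1$, for which $h^{-D}(K)=0$. ∎

## 6 The multiplicities in type A

This section proves parts (2)–(6) of Theorem 1.3.

### 6.1 The weights with $\mu_n\ge-1$

Put $c=\mathsf m_{-1}(\mu)$, $D=\dim\mathrm{Gr}^\mu$ and $d=d(\mu)$. By Lusztig [L81], the nilpotent cone is an open neighborhood of the base point in the closure of $\mathrm{Gr}^{(n-1,-1,\dots,-1)}$. It meets $\mathrm{Gr}^\mu$ in the orbit $O$ of Jordan type $\mu+(1^n)$. Lemma 5.1 and contraction to the origin give
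$$s(\mu)=\dim H_c^{D-d}(O)=\dim H^{D+d}(O).$$
The orbit $O$ is homotopy equivalent to the compact orientable manifold $U(n)/\prod_{v\ge0}U(\mathsf m_v(\mu))$, whose dimension is $2d+c^2$. On the other hand,
$$D-d=\sum_{i<j}\max(\mu_i-\mu_j-1,0)=c^2+\sum_{i<j\le n-c}\max(\mu_i-\mu_j-1,0).$$
So $s(\mu)=1$ if the last sum is zero, and $s(\mu)=0$ otherwise. This is part (2).

### 6.2 Grassmannians and incidence varieties

Let $\mu=(a^r,(-b)^{n-r})$. This case also follows from the work of Snow [Sn]. Since $\mathfrak n_P$ is abelian, the complex (3.1) has zero differential. By the Cauchy formula, it has one basis vector for each pair of partitions $\pi,\tilde\pi$ in the $r\times(n-r)$ box with
$$\pi=\tilde\pi+(a^r),\qquad\pi'=\tilde\pi'+(b^{n-r}).$$
This vector has bidegree $(|\pi|,|\tilde\pi|)$.

The equations give $\pi_1=\dots=\pi_b=n-r$, and $\pi_{i+b}=\pi_i-a$ for $i\le r$. As $\pi_r>\pi_{r+1}=0$, we must have $r=bk$ and $n-r=ak$ for some integer $k$. In that case there is exactly one solution, the staircase with $k$ steps of width $a$ and height $b$. It satisfies $|\pi|+|\tilde\pi|=abk^2=d(\mu)$. This is part (3).

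For part (4) we may assume $n\ge3$ and $a\geq1$. Then $X=X_\mu$ is the invariant divisor of $\mathcal O(1)=\mathcal O(1,1)$ in $Y=\mathbb P^{n-1}\times\check{\mathbb P}^{n-1}$, and $\mathcal L_\mu=\mathcal O(a)$. Put
$$h(a,j)=\dim H^j(X,\Omega^{2n-3-j}(a))^G.$$
Since $K_X=\mathcal O(1-n)$, the number $h(a,0)$ is $1$ for $a=n-1$ and $0$ otherwise.

For $j\ge1$, Bott vanishing on $Y$ gives $H^j(\Omega_Y^i(a)|_X)=H^{j+1}(\Omega^i_Y(a-1))$, which is zero when $a\geq2$. We combine this with the conormal sequence
$$0\to\Omega_X^{i-1}(a-1)\to\Omega^i_Y(a)|_X\to\Omega^i_X(a)\to0.$$
For $a\ge2$ and $j\geq1$ we get $h(a,j)=h(a-1,j+1)$.

For $a=1$ and $j\geq1$, the Hodge numbers of $X$ and $Y$ show that $H^j(\Omega^i_X(1))=0$ unless $i-j\in\{1,2\}$. With $i+j=2n-3$, this forces $j=n-2$, and then $h(1,n-2)=1$ by part (2). Hence $h(a,j)=1$ for $j=n-1-a$, and $h(a,j)=0$ otherwise. This is part (4).

### 6.3 Strings

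**Proposition 6.1.** *Suppose that $\mu$ contains $S_r$ and that all its entries lie in $[1-r,r-1]$. Let $\nu$ be obtained by replacing $S_r$ with $S_{r-1}$. Then $s(\mu)\ge s(\nu)$.*

*Proof.* For any $\nu'$ interlacing $\mu$, put
$$\varepsilon_v=\#\{i:\mu_i\ge v\}-\#\{i:\nu'_i\ge v\}\in\{0,1\}.$$
Then $\mathsf m_v(\mu)-\mathsf m_v(\nu')=\varepsilon_v-\varepsilon_{v+1}$, and
$$-|\nu'|=\sum_{v\in S_r}(\varepsilon_v+\varepsilon_{v+1}-1).$$
Each nonzero summand contributes at least one to the defect.

In particular, defect zero forces $|\nu'|=0$. By Proposition 5.3, the factor $GL_1$ acts trivially on the representation given by the perverse cohomology of $\mathcal J_\mu$ in degree $-d(\mu)$. Hence all of $GL_n$ acts trivially, and $s(\mu)=h^{-d(\mu)}(K)$.

Now suppose that $|\nu'|=0$ and that the defect is at most one. Then every summand vanishes. Among such $\nu'$, the most dominant has $(\varepsilon_v,\varepsilon_{v+1})=(1,0)$ for all $v\in S_r$. This weight is $\nu$, and its defect is zero. So every $\nu'>\nu$ has defect at least two, and Lemma 5.2(2) gives the claim. ∎

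Shortening a longest string repeatedly proves part (5).

### 6.4 At most five columns

Call $\mu$ *prime* if $\mu_1+\dots+\mu_i<i(n-i)$ for $0<i<n$. By part (1), the weights with $s\neq0$ are exactly the shifted concatenations of prime weights with $s\neq0$, and the factorization is unique.

**Proposition 6.2.** *For $n\le5$, the prime weights with $s(\mu)\ne0$ are the zero weights and those in the table. All of them have $s(\mu)=1$.*

| $n$ | nonzero prime weights |
|---|---|
| 3 | $(1,0,-1)$ |
| 4 | $(1,0,0,-1)$, $(2,0,0,-2)$, $(1,1,-1,-1)$ |
| 5 | $(a,0,0,0,-a)$ and $(a,1,0,-1,-a)$ for $a=1,2,3$; $(2,1,-1,-1,-1)$, $(2,2,0,-1,-3)$ and their duals |

*Proof.* For $n\le4$, parts (2) and (4), together with duality, cover every prime weight except $(2,1,-1,-2)$. No interlacing weight has defect zero with respect to this one, so its multiplicity is zero by (5.1).

Let $n=5$, and let $\mu$ be prime. Suppose that $\nu$ contributes to (5.1). If $\nu_1=3$, then defect zero forces $\mu_1=\mu_2=3$, and $\mu$ is not prime. The case $\nu_4=-3$ is excluded in the same way. Five weights $\nu$ remain.

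We obtain $\mu$ from $\nu$ by adding entries $x_i$ and removing entries $y_i$, where $x_1>y_1>x_2>\dots>x_k$ and $\sum x_i=\sum y_i$. Every value of $\nu$ must occur among the $x_i$ and $y_i$. The prime results are these.

| $\nu$ | $\mu$ |
|---|---|
| $(0,0,0,0)$ | $(a,0,0,0,-a)$ for $0\le a\le3$ |
| $(1,0,0,-1)$ | $(1,1,0,-1,-1)$; $(a,0,0,0,-a)$ for $a=2,3$ |
| $(1,1,-1,-1)$ | $(2,1,-1,-1,-1)$ and its dual; $(a,1,0,-1,-a)$ for $a=2,3$ |
| $(2,0,0,-2)$ | $(2,2,0,-2,-2)$; $(3,0,0,0,-3)$; $(3,1,0,-1,-3)$; $(2,2,0,-1,-3)$ and its dual |
| $(2,2,-2,-2)$ | $(3,2,0,-2,-3)$ |

Parts (2), (4), (5) and the bound (5.1) settle all but four of these weights, up to duality.

*The weight $(3,2,0,-2,-3)$.* Proposition 5.4 with $\eta=(2,2,0,-2,-3)$ gives $s=0$.

*The weight $(3,1,0,-1,-3)$.* Proposition 5.4 with $\eta=(3,1,-1,-1,-3)$ gives
$$s\le s(4,1,-1,-1,-3)+s(3,2,-1,-1,-3).$$
The first term equals $s(2,0,0,-2)=1$. The second is zero, since that weight is prime and absent from the second table. Part (5) then gives $s=1$.

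*The weight $(2,2,0,-2,-2)$.* We use Proposition 3.1, with $d=8$. Let $\alpha,\beta,\gamma$ be the blocks of the Maurer–Cartan form of sizes $2\times1$, $1\times2$ and $2\times2$. Up to sign, $\nabla\gamma=\alpha\beta$, $\nabla\alpha=\gamma\bar\beta$ and $\nabla\beta=\bar\alpha\gamma$.

Count conjugate variables with degree $-1$. An invariant $\mathcal L_\mu$-valued form then has degrees $(k,k,4-k)$ in $(\alpha,\beta,\gamma)$, with $0\le k\le2$. For an $8$-form, $k$ must be even.

If $k=2$, the form is $\alpha_1\alpha_2\beta_1\beta_2$ times an expression of type $\gamma^3\bar\gamma$. Differentiating $\bar\gamma$ produces a term that nothing else can cancel. So a closed form of this kind is zero.

If $k=0$, the form is $\Gamma\,(x\mathsf A^2+y\mathsf{AB}+z\mathsf B^2)$. Here $\Gamma$ is the product of the four entries of $\gamma$, $\mathsf A=\sum\alpha_i\bar\alpha_i$ and $\mathsf B=\sum\beta_i\bar\beta_i$. The part of its derivative that is cubic in $\gamma$ is $y(\nabla\Gamma)\mathsf{AB}$, so $y=0$. Then $\omega\wedge\varphi=0$ forces $x=z=0$. Hence $s=0$.

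*The weight $(2,2,0,-1,-3)$.* Its flag variety is a $\mathbb P^1$-bundle over the previous one. Let $\mathcal L'$ be the previous line bundle. The direct image of $\Omega^7\otimes\mathcal L_\mu$ is an extension of $\Omega^6\otimes\mathcal L'$ by $\Omega^7\otimes\mathcal L'\otimes\mathfrak{sl}(\mathcal Q)$, where $\mathcal Q$ is the rank two bundle of the last block.

We count invariant forms with $k=2,1,0$ in turn. For the first bundle there are $0,3,3$ of them, in degrees $j=0,1,2$. For the second there are $1,3,1$, in degrees $j=1,2,3$. The Euler characteristic is $1$, so $H^2(\Omega^7\otimes\mathcal L_\mu)^G\neq0$. Since $d(\mu)=9$, we get $s\ge1$, and (5.1) gives equality. ∎

Including zero, there are $1,1,2,4,11$ such prime weights for $n=1,\dots,5$. Concatenation gives $1,2,5,13,37$ weights in all. This completes the proof of Theorem 1.3.

## 7 Concluding remarks

Formula (1.2) was suggested by the Cartier operator. In characteristic $p$, the dual Weyl module behind Theorem 4.2 is $H^0(X_\mu,K\otimes\mathcal L_\mu^p)$. It maps to the de Rham hypercohomology of $\mathcal L_\mu^p$ in degree $d(\mu)$, which is the group used in Raynaud's proof of the vanishing theorem [DI]. Our proofs do not use this observation.

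Two questions remain open. First, we have no closed formula for $s(\mu)$ at an arbitrary weight, although (3.1) computes it. We do not know whether $s(\mu)\le1$ always holds in type $A$. Second, we have not treated denominators $e\le a_1-a_n$, nonadmissible levels, or the specializations of [CD] with noncoprime exponents. The following example suggests that the isotypes $\tau(\mu)$ stay singular for smaller denominators.

**Example.** Let $\sigma=(n^b)$ and $1\le l<n$. Put $e=b+l$, and write $n=Kl+r$ with $0\le r<l$. Take
$$\mu=\big(K^r,(K-1)^{l-r},(-1)^{n-l}\big).$$
Then $s(\mu)=1$ by Theorem 1.3(2), and $\tau(\mu)=(l^{bK},r^b)$. Theorem 1.1 applies when $e\geq\max(n,3)$.

For $l=2$ and $n$ even, these are the transposes of Dunkl's rectangular pairs [D20]. For $b=1$, the same formula gives $((e-1)^K,r)$, the isotype of the quasistaircases of [CD] with $d=1$. Both families are known to be singular outside the range (1.1) as well.
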